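\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dE}{\delta_{E}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Compact stars in low-mass X-ray binaries: no ultimate central density,\\ and a sharp bound in its place}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Tolman VII solution has been used to infer the central densities of the compact stars in EXO 1745-248, KS 1731-260 and 4U 1608-52. It also underlies the Lattimer--Prakash conjecture that the mass of a star bounds its density. We show that causality and radial stability give no such bound. Every strictly stable causal star with a subluminal centre can be altered in an arbitrarily small core so that it stays stable and causal, keeps its mass and radius, and has any larger central density. We then find what stability does imply. For every smooth barotropic equation of state, the Tolman mass inside radius $r$ of a stable star of mass $M$ is at most $M(r/2M)^{3/2+\sqrt2}$. Consequently the number of baryons at density above $n$ is at most an explicit multiple of $n^{-17-12\sqrt2}$. Both exponents are optimal, even among causal stars.
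\end{abstract}

\maketitle

\section{Introduction}

Thermonuclear bursts in low-mass X-ray binaries (LMXBs) constrain both the mass and the radius of the accreting star \cite{Ozel09,Guver10,Ozel12}. Hossein, Molla, Jafry and Kalam \cite{HMJK} modelled three such stars with the Tolman VII solution \cite{Tolman39}. They obtained a central density of about $2\times10^{15}$ g/cm$^3$ for each, and argued for stability from the sound speed. The equation of state (EOS) and causality limits of this solution were later worked out in Ref.~\cite{RH}. Its radial stability, and that of a modified version, has been studied numerically \cite{Mous,Posada}.

The same solution is the source of a general claim. Lattimer and Prakash \cite{LP05} conjectured that it bounds the energy density inside every star of mass $M$:
\begin{equation}
\rho\le1.45\times10^{16}\,(M_\odot/M)^2\ {\rm g/cm^3}.\label{LP}
\end{equation}
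A similar limit was later drawn from the maximally stiff EOS \cite{LP10}, whose extremal properties have recently been examined by optimal control \cite{SL}. Adam et al.\ \cite{Adam} found densities somewhat above (\ref{LP}) in the BPS Skyrme model and stressed that the limit is phenomenological. Seidov's criterion \cite{Seidov} allows a small stable core to raise the density from $\rho$ to $\frac32(\rho+p)$. These works leave open whether (\ref{LP}) holds with some larger constant.

In this article we prove that it holds with no constant, even if the radius is also known (Theorem~\ref{none}). We replace it by an explicit inequality valid in every stable star (Theorem~\ref{bound}). Both results are governed by the number
\begin{equation}
\alpha=\tfrac32-\sqrt2\approx0.0858,\qquad 4\alpha^2=12\alpha-1 .\label{alpha}
\end{equation}
A stable star can have a density cusp $r^{-\alpha}$ over arbitrarily many decades of radius, but no steeper power.

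This exponent is known in another setting. It is the three-dimensional value of the exponent in the estimates of Cabr\'e and Capella \cite{CC} and Villegas \cite{Vill} for semi-stable radial solutions of $-\Delta U=f(U)$, which is the form of the Newtonian equilibrium equation. Their estimates assume stability with fixed boundary values and involve a norm of the solution. Ours holds in general relativity, for a free surface, and involves only the mass.

Sections II and III describe the interior and its matching to the vacuum. Section IV treats the TOV equation, energy conditions, stability, the mass-radius inequality and the EOS, in that order. Section V discusses the results.

\section{Interior Spacetime of the star}

With $G=c=1$, we write
\begin{equation}
ds^2=-e^{\nu}dt^2+e^{\lambda}dr^2+r^2d\Omega^2,\qquad e^{-\lambda}=1-\frac{2m}{r},
\end{equation}
where $m'=4\pi r^2\rho$. By a \emph{star} we mean a perfect fluid solution with a regular centre, whose pressure first vanishes at a finite radius $b$. Its EOS $\rho(p)\ge0$ is continuous for $p\ge0$, and smooth with $0<v^2=dp/d\rho<\infty$ for $p>0$. The star is \emph{causal} if $v^2\le1$. Subscripts $0$ and $b$ mark central and surface values.

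Let $\bar\rho=3m/(4\pi r^3)$ be the mean density, and put
\begin{align}
\sigma&=\bar\rho+3p, & g&=\frac{r\nu'}{2}=\frac{4\pi}{3}r^2\sigma e^{\lambda},\label{g}\\
q&=\frac{3(\bar\rho-\rho)}{\sigma}, & \Sigma&=4\pi r^2(\rho+p)e^{\lambda}.
\end{align}
Then $0<q\le3$ on $(0,b]$, and $q$, $\Sigma$, $g$ are $O(r^2)$ at the centre. Also
\begin{equation}
\Sigma/g=3(\rho+p)/\sigma\le3 .\label{ratio}
\end{equation}
The Tolman mass, or active gravitational mass, inside $r$ is
\begin{equation}
M_T(r)=\frac{4\pi}{3}r^3\sigma e^{(\nu+\lambda)/2}.\label{MT}
\end{equation}

Our main example is the Tolman VII star,
\begin{gather}
e^{-\lambda}=1-\frac{r^2}{R^2}+\frac{4r^4}{A^4},\qquad e^{\nu/2}=B\sin\phi,\nonumber\\
\phi=\frac12\ln\frac{L}{C},\qquad L=e^{-\lambda/2}+\frac{2r^2}{A^2}-\frac{A^2}{4R^2},
\end{gather}
with constants $R,A,B,C$. For this star
\begin{gather}
8\pi\rho=\frac3{R^2}-\frac{20r^2}{A^4},\qquad \bar\rho-\rho=\frac{r^2}{\pi A^4},\nonumber\\
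\sigma=\frac{3e^{-\lambda/2}\cot\phi}{2\pi A^2}.\label{T7}
\end{gather}

\section{Matching Conditions}

Let $M=m(b)$ and $u=M/b$. Matching to the Schwarzschild exterior requires
\begin{equation}
e^{\nu(b)}=e^{-\lambda(b)}=1-2u,\qquad p(b)=0 .
\end{equation}
Hence $M_T(b)=M$, and the surface redshift is $Z_s=(1-2u)^{-1/2}-1$. For Tolman VII the condition $p(b)=0$ fixes $C$, through
\begin{equation}
\cot\phi_b=\frac{uA^2}{2b^2\sqrt{1-2u}},\quad
\phi_0=\phi_b-\frac12\ln\frac{L(b)}{L(0)} .\label{phi}
\end{equation}
The pressure is finite when $\phi_0>0$.

\section{Some special features}

\subsection{TOV equation}

A dot denotes $r\,d/dr$. The TOV equation $\dot p=-(\rho+p)g$ and the field equation $\dot\lambda=2(\Sigma-g)$ give
\begin{align}
\dot\sigma&=-(q+\Sigma)\sigma,\label{sdot}\\
\dot g&=(2-q+\Sigma-2g)g,\label{gdot}\\
\dot M_T&=(3-q)M_T=4\pi r^3(\rho+3p)e^{(\nu+\lambda)/2}.\label{Mdot}
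\end{align}

We compare neighbouring stars with the same EOS, continued smoothly a little above $p_0$. The enthalpy $h=\int_0^p dp/(\rho+p)$ obeys $\dot h=-g$. The solution is smooth in $r^2$ near the centre and depends smoothly on $h_0$ \cite{RS}. The equations for $r(h)$ and $m(h)$ are smooth in $r,m$ and continuous in $h$, so this dependence persists down to $h=0$.

Let $\delta$ denote $\partial/\partial h_0$ at fixed pressure, and $\dE$ the same derivative at fixed $r$. Define
\begin{equation}
X=\delta\ln\sigma,\qquad Y=\delta\ln g,\qquad \eta=\delta\ln r .
\end{equation}
Then $\delta=\dE+\eta\,r\,d/dr$, and $\delta h=0$ gives $\eta=\dE h/g$. At the centre, therefore, $X$ is bounded and $Y\sim2/g$.

Since $\delta$ commutes with $d/dh$, an equation $\dot F=f$ implies $(\delta F)^{\textstyle\cdot}=\delta f-Yf$. From $\delta\rho=\delta p=0$ and (\ref{ratio}) we have
\begin{equation}
\delta q=(3-q)X,\qquad \delta\Sigma=\Sigma(Y-X).\label{dq}
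\end{equation}
Applying this rule to $\ln\sigma$, $\ln g$, $\ln r$ and $m$ yields
\begin{align}
\dot X&=-(3-q-\Sigma)X+qY,\\
\dot Y&=-(3-q+\Sigma)X-(2-q)Y,\label{Ydot}\\
\dot\eta&=-Y,\qquad (\delta m)^{\textstyle\cdot}=4\pi r^3\rho\,(3\eta-Y).\label{etadot}
\end{align}
Varying (\ref{g}) and $m=4\pi r^3\bar\rho/3$ gives
\begin{align}
Y&=2e^{\lambda}\eta+(1+2g)X,\label{alg}\\
\dE m&=\delta m-4\pi r^3\rho\eta=\tfrac{4\pi}{3}r^3\sigma(X+q\eta).\label{dEm}
\end{align}
At the surface $\sigma=\bar\rho$ and $1+2g=e^\lambda$, so
\begin{equation}
\delta M=\tfrac12M\,\big[3(1-2u)Y-X\big]_{r=b}.\label{dM}
\end{equation}

The ratio $j=X/Y$ tends to $0$ at the centre and solves
\begin{equation}
\frac{dj}{d\ln r}=\Phi(j):=q+(\Sigma-1)j+(3-q+\Sigma)j^2 .\label{ric}
\end{equation}
It stays finite exactly as long as $Y>0$. The sound speed does not occur in (\ref{ric}).

We shall use a comparison rule. Suppose that $k\to0$ at the centre and $\dot k>\Phi(k)$ for $0<r<b$. Then $j<k$ on $(0,b]$. Indeed $d=j-k$ satisfies $\dot d<ad$, where
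\begin{equation}
a=\Sigma-1+(3-q+\Sigma)(j+k)\label{a}
\end{equation}
tends to $-1$ at the centre. So $d\exp(-\int a\,d\ln r)$ decreases from the limit $0$. The same argument shows that $j>0$, because $\Phi(0)=q>0$, and that $j$ is the only solution vanishing at the centre.

Finally, by (\ref{alpha}),
\[
\Phi(2\alpha)=(1+2\alpha)\big[(1-2\alpha)(q-\alpha)+2\alpha\Sigma\big].
\]
Since $2\alpha<1-2\alpha$, we obtain a barrier:
\begin{equation}
q+\Sigma<\alpha\ \text{ on }[0,r]\ \Longrightarrow\ j<2\alpha\ \text{ on }[0,r].\label{barrier}
\end{equation}

\subsection{Energy conditions}

A causal star has $0\le p\le\rho-\rho_b$. It therefore satisfies the null, weak, strong and dominant energy conditions everywhere.

For Tolman VII, (\ref{T7}) and (\ref{sdot}) give
\begin{equation}
\dot q=q(2+q+\Sigma),\qquad v^2=\frac{\Sigma}{5q}.\label{qdot}
\end{equation}
Using $\dot\Sigma/\Sigma=2+2\Sigma-3g-g/v^2$ and (\ref{ratio}), we find
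\[
(\ln v^2)^{\textstyle\cdot}=\Sigma-3g-q-g/v^2<0 .
\]
So the star is causal if and only if
\begin{equation}
v_0^2=\frac{\cot\phi_0}{10}\left(2\cot\phi_0+\frac{A^2}{R^2}\right)\le1 .\label{v0}
\end{equation}
Table~\ref{tab} evaluates (\ref{phi}) and (\ref{v0}) for the parameters of Ref.~\cite{HMJK}. The models of EXO 1745-248 and 4U 1608-52 are causal. The model of KS 1731-260 is not, once $p(b)=0$ is imposed.

\begin{table*}
\caption{The models of Ref.~\cite{HMJK}, all with $R=9$ km, evaluated from the closed formulas of the text. The last column is the density scale of Corollary~\ref{baryon}. It applies to every stable star with the same mass and radius.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
Star & $b$ (km) & $A$ (km) & $u$ & $Z_s$ & $\phi_b$ & $\phi_0$ & $v_0^2$ & $\mu_s n_*$ (g/cm$^3$)\\ \hline
EXO 1745-248 & 9.5 & 15.0 & 0.235 & 0.37 & 1.188 & 0.685 & 0.64 & $1.1\times10^{16}$\\
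KS 1731-260 & 10.5 & 16.2 & 0.328 & 0.70 & 0.985 & 0.395 & 1.92 & $5.8\times10^{15}$\\
4U 1608-52 & 9.8 & 15.2 & 0.247 & 0.41 & 1.175 & 0.644 & 0.73 & $9.6\times10^{15}$
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Stability}

We consider radial perturbations that obey the equilibrium EOS. For a displacement $\xi$, put $\zeta=r^2e^{-\nu/2}\xi$. Chandrasekhar's energy \cite{Chandra,BTM} is
\begin{align}
\En[\zeta]&=\int_0^b(\Pi\zeta'^2-Q\zeta^2)\,dr,\\
\Pi&=e^{(\lambda+3\nu)/2}(\rho+p)\,v^2/r^2,\nonumber\\
Q&=e^{(\lambda+3\nu)/2}\frac{\rho+p}{r^2}\Big(\frac{\nu'^2}{4}+\frac{2\nu'}{r}-8\pi pe^{\lambda}\Big).\nonumber
\end{align}
We call $\zeta$ admissible if it is bounded, is $O(r^3)$ at the centre, and has $\int\Pi\zeta'^2dr<\infty$. The star is \emph{stable} if $\En\ge0$ for all admissible $\zeta$. It is \emph{strictly stable} if $\En>0$ for all nonzero ones.

The following is the classical zero-frequency test \cite{HTWW,BTM}, put in a form suited to estimates.

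\begin{theorem}\label{crit}
In a stable star $0<j<3$ on $(0,b]$, and $j(b)\le3(1-2u)$. A star is strictly stable if and only if $j$ is finite on $(0,b]$ and $j(b)<3(1-2u)$. In that case $\delta M>0$.
\end{theorem}

\begin{proof}
At zero frequency the pulsation equation $(\Pi\zeta')'+Q\zeta=0$ is the linearized TOV equation \cite{HTWW,BTM}. It is therefore solved by the function $\zeta_*$ belonging to
\[
\xi_*=-\frac{\dE m}{4\pi r^2(\rho+p)} .
\]
Near the centre $\zeta_*$ is negative and of exact order $r^3$. The Lagrangian change of pressure is $\Delta p=-p'(r\eta-\xi_*)$, and $\Pi\zeta_*'=-e^{\nu+\lambda/2}\Delta p$. With (\ref{dEm}) this gives
\begin{equation}
\Pi\zeta_*'=-\frac{g\,e^{\nu+\lambda/2}}{4\pi r^3}\,(\delta m+4\pi r^3p\eta).\label{flux}
\end{equation}
At the surface this tends to $-\kappa\,\delta M$, with $\kappa>0$.

\emph{Necessity.} Let the star be stable. By the Cauchy--Schwarz inequality, $\En[\zeta]=0$ forces the bilinear form $\En[\zeta,\chi]$ to vanish for all admissible $\chi$.

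Suppose that $\zeta_*$ has a zero at $r_*\in(0,b)$. Cutting it off there gives a function $\zeta$ with $\En[\zeta]=0$. But $\En[\zeta,\chi]=(\Pi\zeta_*'\chi)(r_*)$ does not vanish for all $\chi$. Hence $\dE m>0$ on $(0,b)$.

Next, $\delta M\ge0$. If $\rho_b=0$, this follows from $\delta M=\dE m(b)$. If $\rho_b>0$, then $\zeta_*$ is admissible and $\En[\zeta_*,\chi]=-\kappa\,\delta M\,\chi(b)$. Were $\delta M<0$, we would get $\En[\zeta_*]\le0$, hence $\En[\zeta_*]=0$, although the bilinear form does not vanish.

Now suppose that $Y$ has a first zero in $(0,b]$. There $X>0$. By (\ref{Ydot}), $Y$ is negative afterwards for as long as $X>0$. At a subsequent first zero of $X$ in $(0,b)$ we would have $Y<0$. Then $\eta<0$ by (\ref{alg}) and $\dE m<0$ by (\ref{dEm}), which is excluded. Thus $X\ge0\ge Y$ at the surface, not both zero, and (\ref{dM}) gives $\delta M<0$. This is a contradiction.

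So $Y>0$, and (\ref{dM}) gives $j(b)\le3(1-2u)<3$. In the interior $\Phi(3)=8(3-q)+12\Sigma>0$, so $j$ could not return below $3$ after reaching it. Hence $j<3$ throughout.

If $\delta M=0$, then (\ref{etadot}) shows that $\delta m=O(\rho)$ near the surface. So $\zeta_*$ is admissible, with $\En[\zeta_*]=0$. Strict stability therefore requires $\delta M>0$, that is, $j(b)<3(1-2u)$.

\emph{Sufficiency.} Let $Y>0$ on $(0,b]$ and $\delta M>0$. Then $X>0$, and $\eta$ decreases. Where $\eta\ge0$, (\ref{dEm}) gives $\dE m>0$. The set where $\eta<0$ is empty or is an interval ending at $b$. On it $\delta m$ decreases, so $\dE m\ge\delta m\ge\delta M>0$. Thus $\zeta_*<0$ on $(0,b)$, and $\zeta_*$ is bounded away from zero near $b$. For admissible $\zeta$,
\[
\int_0^r(\Pi\zeta'^2-Q\zeta^2)=\int_0^r\Pi\zeta_*^2\Big[\Big(\frac{\zeta}{\zeta_*}\Big)'\Big]^2+\frac{\Pi\zeta_*'}{\zeta_*}\,\zeta^2(r).
\]
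By (\ref{flux}) the last term is nonnegative near $b$, so $\En\ge0$. Equality requires $\zeta$ to be a multiple of $\zeta_*$, and then the last term forces $\zeta=0$.
\end{proof}

As a first application, \emph{every causal Tolman VII star with $u\le1/4$ is strictly stable}. Write $x=r^2/b^2$ and $\rho=\rho_0(1-wx)$, with $0<w\le1$. From $p\le\rho-\rho_b$ we get
\[
\Sigma\le\frac{15u\,x(1+w-2wx)}{5-3w-2ux(5-3wx)} .
\]
The right side increases with $u$. At $u=1/4$ it is a ratio of linear functions of $w$ with positive denominator. It is therefore bounded by the larger of its values at $w=0$ and $w=1$,
\[
\frac{3x}{4-2x}\le\frac32,\qquad \frac{15x(1-x)}{4-5x+3x^2}<\frac74 .
\]
The second inequality is $81x^2-95x+28>0$. Hence $(1+\Sigma)^2<8$, and (\ref{qdot}) gives
\[
\dot q/2-\Phi(q/2)=\tfrac14q\,\big[q^2-(1+\Sigma)q+2\big]>0 .
\]
By comparison, $j(b)<q(b)/2\le3/2\le3(1-2u)$, as required. In particular, the models of EXO 1745-248 and 4U 1608-52 are strictly stable.

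\subsection{Mass-Radius relation and Surface redshift}

We now bound the mass that a stable star can hold inside a given radius. Causality is not assumed.

\begin{theorem}\label{bound}
At every radius in a stable star,
\begin{equation}
M_T(r)\le M\left(\frac{r}{2M}\right)^{3-\alpha}.\label{main}
\end{equation}
Equivalently, with $\rho_*=3/(32\pi M^2)$,
\begin{equation}
(\bar\rho+3p)\,e^{(\nu+\lambda)/2}\le\rho_*\left(\frac{M}{M_T(r)}\right)^{17-12\sqrt2}.\label{main2}
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{crit}, $0<j<3$. Write
\[
\Phi(j)=(3-j)+(3-q)(j^2-1)+\Sigma j(1+j).
\]
By (\ref{alpha}), $j^2-1+4\alpha(3-j)=(j-2\alpha)^2$. Together with (\ref{Mdot}), this gives
\begin{multline}
\frac{d}{d\ln r}\ln\frac{M_T^{4\alpha}}{r(3-j)}\\
=\frac{(3-q)(j-2\alpha)^2+\Sigma j(1+j)}{3-j}\ge0 .\label{mono}
\end{multline}
At the surface, stability gives $b\,(3-j(b))\ge6M$. Therefore
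\[
\frac{M_T^{4\alpha}}{3r}\le\frac{M_T^{4\alpha}}{r(3-j)}\le\frac{M^{4\alpha}}{6M},
\]
that is, $r\ge2M(M_T/M)^{4\alpha}$. This is (\ref{main}), because $1/(4\alpha)=3-\alpha$. Inserting it in (\ref{MT}) gives (\ref{main2}), because $12\alpha-1=17-12\sqrt2$.
\end{proof}

The constant $\rho_*=1.84\times10^{16}(M_\odot/M)^2$ g/cm$^3$ is close to the one in (\ref{LP}). The redshift factor in (\ref{main2}) can be removed by passing to the baryon density $n$. The chemical potential $\mu=(\rho+p)/n$ satisfies
\[
\mu e^{\nu/2}=\mu_\infty:=\mu_s/(1+Z_s),
\]
where $\mu_s$ is its value at zero pressure.

\begin{corollary}\label{baryon}
Put $n_*=(1+Z_s)\rho_*/\mu_s$. In a stable star $n(r)\le n_*(2M/r)^{\alpha}$. The number of baryons at density $n$ or higher satisfies
\begin{equation}
N\le\frac{(1+Z_s)M}{\mu_s}\left(\frac{n_*}{n}\right)^{17+12\sqrt2}.\label{tail}
\end{equation}
\end{corollary}

\begin{proof}
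The left side of (\ref{main2}) is at least $(\rho+p)e^{\nu/2}=\mu_\infty n$. With (\ref{main}) this gives the first claim. The baryons at density $n(r)$ or higher are those inside $r$, and (\ref{Mdot}) gives
\[
M_T(r)\ge\int_0^r4\pi r^2(\rho+p)e^{(\nu+\lambda)/2}dr=\mu_\infty N .
\]
Substitute both bounds in (\ref{main2}), and note that $(17-12\sqrt2)(17+12\sqrt2)=1$.
\end{proof}

\subsection{Equation of State}

The bounds above diverge slowly at the centre. We now show that this divergence is real.

\begin{theorem}\label{none}
Let $S$ be a strictly stable causal star with $v_0^2<1$. For every sufficiently small $r_1>0$ there are $\ell>0$ and stars $S_\varepsilon$, $0<\varepsilon\le\ell$, with the following properties. Tildes refer to $S_\varepsilon$.

(a) $S_\varepsilon$ coincides with $S$ for $r\ge r_1$. It has the same $M$, $b$, $\rho_b$ and $Z_s$, and the same EOS for $p\le p(r_1)$.

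(b) $S_\varepsilon$ is causal and strictly stable, and its central density is $\tilde\rho_0=\rho_0(\ell/\varepsilon)^{\alpha}$.

(c) For $\varepsilon\le r\le\ell$ we have $\tilde\rho\,e^{\tilde\nu/2}\ge c\,r^{-\alpha}$, with $c>0$ independent of $\varepsilon$.

(d) Every star built from the new EOS, with central pressure between $p(r_1)$ and $\tilde p_0$, is strictly stable.
\end{theorem}

\begin{proof}
\emph{Step 1: a margin of stability.} Let $k$ solve (\ref{ric}) for $S$ inwards from $k(b)=3(1-2u)$. By Theorem~\ref{crit} and $\Phi(3)>0$, it exists on $(0,b]$ and satisfies $j<k<3$.

There are arbitrarily small radii at which $k>2\alpha$. Otherwise the coefficient (\ref{a}) would be at most $-1+6\alpha+o(1)<-0.4$ near the centre. Since $(k-j)^{\textstyle\cdot}=a(k-j)$, the difference $k-j$ would then be unbounded.

Fix such a radius $r_2$, small enough that $v^2<1$ and $q+\Sigma<\alpha$ on $[0,r_2]$. We shall take $r_1<r_2$ small, and then $\ell<r_1/2$ small.

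\emph{Step 2: the new core.} Define
\[
T=\frac{r^2+\ell^2}{r^2+\varepsilon^2},\qquad F=T^{\alpha/2}.
\]
Let $\psi_1$ be a smooth cutoff, equal to $1$ on $[0,r_1/2]$ and to $0$ near and beyond $r_1$. Let $\psi_2$ be smooth and supported in $(r_1/2,r_1)$, with $\int r^2\psi_2\,dr=1$. Set
\begin{equation}
\tilde\rho=\rho+\psi_1\rho\,(F-1)-\psi_2\int_0^{r_1}r^2\psi_1\rho\,(F-1)\,dr .
\end{equation}
Then $\tilde m(r_1)=m(r_1)$. Obtain $\tilde\nu$ and $\tilde p$ by integrating inwards from their old values at $r_1$, using (\ref{g}) and
\begin{equation}
\tilde p'=-\frac{4\pi}{3}\,r\,(\tilde\rho+\tilde p)(\tilde{\bar\rho}+3\tilde p)\,e^{\tilde\lambda}.\label{newp}
\end{equation}

On $[0,r_1/2]$ we have $\tilde\rho=F\rho$. Both $r^\alpha F$ and $r^2(T-1)$ are nondecreasing, and $1\le F\le F^2\le T$. Averaging over a ball, we obtain there
\begin{gather}
\tilde{\bar\rho}\le\frac{3\rho_0F}{3-\alpha},\qquad 0\le\tilde{\bar\rho}-\bar\rho\le3\rho_0(T-1),\label{mean}\\
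r^2F^2\le r^2+\ell^2 .\label{rF}
\end{gather}

Let $\ell\to0$. All limits here are uniform in $\varepsilon$. Since $r^2(T-1)\le\ell^2$, we have $(\tilde m-m)/r\to0$ uniformly. Also $F^2\le(1+\ell^2/r^2)^\alpha$. By dominated convergence, the coefficients of (\ref{newp}) tend to the old ones in $L^1(0,r_1)$. Gronwall's inequality then shows that $\tilde p$ exists down to the centre, and that $\tilde p\to p$ and $\tilde\nu\to\nu$ uniformly. This gives (c), because $T\ge\ell^2/(2r^2)$ for $r\ge\varepsilon$.

On $[r_1/2,r_2]$ the functions $\tilde\rho$ and $\tilde p$ converge in $C^1$. So for small $\ell$ the inequalities $\tilde\rho'<\tilde p'<0$ and $\tilde q+\tilde\Sigma<\alpha$ hold there. It remains to prove them for $r\le r_1/2$. In Steps 3 and 4, $c$ and $K$ denote positive constants that depend only on $S$.

\emph{Step 3: causality.} Differentiating $F\rho$ gives
\[
-\frac{\tilde\rho'}{r}\ge\frac{|\rho'|}{r}+\frac{\alpha\rho\,F(T-1)}{r^2+\ell^2}.
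\]
From (\ref{newp}) and (\ref{mean}),
\[
0<-\frac{\tilde p'}{r}\le\frac{|p'|}{r}+o(1)+KF(T-1)\qquad(\ell\to0).
\]
Since $v^2<1$ on $[0,r_2]$, we have $(|\rho'|-|p'|)/r\ge c$. Taking $r_1$ and then $\ell$ small gives $\tilde\rho'<\tilde p'<0$.

Both $\tilde\rho$ and $\tilde p$ are smooth functions of $r^2$ with negative derivative, including at the centre. They therefore define a smooth EOS with $0<\tilde v^2<1$ in the core. It agrees with the old EOS for $p\le p(r_1)$. This proves (a), and the central density is $F(0)\rho_0=\rho_0(\ell/\varepsilon)^\alpha$.

\emph{Step 4: stability.} By (\ref{mean}),
\[
\tilde\rho/\tilde{\bar\rho}\ge(1-\alpha/3)(1-Kr^2),\qquad 3\tilde p/\tilde{\bar\rho}\ge c/F .
\]
Hence
\[
\tilde q=\frac{3(1-\tilde\rho/\tilde{\bar\rho})}{1+3\tilde p/\tilde{\bar\rho}}\le\alpha+Kr^2-\frac{c}{F}.
\]
Also $\tilde\Sigma\le Kr^2F$. With (\ref{rF}) we get, for small $r_1$,
\[
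\tilde q+\tilde\Sigma\le\alpha-\frac{c-K(r^2+\ell^2)}{F}<\alpha .
\]
The barrier (\ref{barrier}) now gives $\tilde j(r_2)<2\alpha<k(r_2)$. On $[r_2,b]$ the functions $\tilde j$ and $k$ solve the same equation, so $\tilde j(b)<3(1-2u)$. Theorem~\ref{crit} completes the proof of (b).

\emph{Step 5: the sequence.} Put $p_i=p(r_i)$. Consider the solutions for the new EOS with central pressure $P\in[p_1,\tilde p_0]$. Let $H(P)$ be the maximum of $q+\Sigma$ over the region $p\ge p_2$. This function is continuous, and $H(\tilde p_0)<\alpha$.

Whenever $H<\alpha$, the barrier gives $0<X<Y$ in that region, so $\delta(q+\Sigma)>0$ by (\ref{dq}). Thus $H$ is nondecreasing on any interval on which $H<\alpha$. Lowering $P$ from $\tilde p_0$ therefore never brings $H$ up to $\alpha$. For every $P$ we conclude that $j<2\alpha$ at $p=p_2$, and that the values of $\sigma$ and $g$ at $p=p_2$ increase with $P$.

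For $P=\tilde p_0$ these values are those of $S$. For $P=p_1$ they belong to the old EOS, and they tend to those of $S$ as $r_1\to0$. At given pressure, $\sigma$ and $g$ determine $r$ and $m$ continuously, by (\ref{g}). So for small $r_1$ the data of all these solutions at $p_2$ are uniformly close to the data of $S$.

Below $p_2$ the EOS is the old one. For $S$, the solution of (\ref{ric}) that starts from $2\alpha$ at $p_2$ ends strictly below $3(1-2u)$, by Step 1. By continuous dependence in the variable $h$, all these solutions have finite radius and share this property. Theorem~\ref{crit} gives (d).
\end{proof}

\begin{corollary}\label{false}
There is no constant $K$ such that $\rho_0M^2\le K$ for all causal stable stars. There is none even for the maximum-mass stars of causal equations of state. In particular, (\ref{LP}) is false in this class.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{none} to the model of EXO 1745-248 and let $\varepsilon\to0$.

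For the second, start from a star $S$ whose sequence is strictly stable at all central pressures up to $p_0$. An example is $p=(\rho-\rho_b)/3$ with small $p_0$. There $u$ is small and $q+\Sigma<\alpha$ throughout, so (\ref{barrier}) applies. By (a) and (d), the new sequence is strictly stable all the way to $S_\varepsilon$, and the mass increases along it. However the EOS is continued to higher pressures, a maximum-mass star then has mass at least $M$ and central density at least $\rho_0(\ell/\varepsilon)^\alpha$.
\end{proof}

\begin{corollary}
The exponents in (\ref{main}) and (\ref{tail}) cannot be increased. This remains true for causal stars, and with constants that may depend on $M$ and $b$.
\end{corollary}

\begin{proof}
The stars $S_\varepsilon$ share $M$, $b$ and $\mu_\infty$. At $r=\varepsilon$, part (c) gives $M_T\ge c\,\varepsilon^{3-\alpha}$ and $n\ge c\,\varepsilon^{-\alpha}$, with a new constant $c$ independent of $\varepsilon$. The baryon number inside this radius is $N\ge4\pi\varepsilon^3n/3$. So $Nn^{(3-\alpha)/\alpha}$ stays bounded away from zero while $n\to\infty$. Finally, $(3-\alpha)/\alpha=17+12\sqrt2$.
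\end{proof}

\section{Discussion}

We have examined what general relativity, causality and radial stability say about the density of a star of known mass and radius. The findings are these.

(i) The Tolman VII models of Ref.~\cite{HMJK} for EXO 1745-248 and 4U 1608-52 are causal and strictly stable. The model for KS 1731-260 is acausal.

(ii) The central density of the first two models is a consequence of the ansatz. Every larger value occurs in a causal stable star with exactly the same mass, radius, surface density and redshift.

(iii) No ultimate density follows from these principles. The counterexamples need no density jump, and they can be placed on the ordinary stable branch.

(iv) The amount of very dense matter is bounded, by (\ref{main}) and (\ref{tail}), with optimal exponents. We do not claim that the prefactors are optimal.

(v) The exponent $17+12\sqrt2\approx34$ helps to explain why (\ref{LP}) works so well in practice. At most $6\times10^{-11}(1+Z_s)M/\mu_s$ baryons can lie at densities above $2n_*$. Table~\ref{tab} gives this density scale for the three LMXBs.

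The stars of Theorem~\ref{none} have an EOS that softens strongly over a narrow range of pressure. Microscopic input, such as perturbative QCD \cite{KK}, may exclude this, and a true density limit must rest on some additional input. Theorem~\ref{bound} assumes that perturbations follow the equilibrium EOS, so it does not cover stars held stable only by frozen composition or slow phase conversion. The stars $S_\varepsilon$ remain stable in those situations, because a larger adiabatic index only increases $\En$.

\end{document}
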